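\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\ilm}{\mathbf{ILM}}
\newcommand{\ilme}{\mathbf{ILM}_{\mathcal E}}
\newcommand{\ilms}{\mathbf{ILMS}_{\mathcal E}}
\newcommand{\Con}{\mathsf{Con}}
\newcommand{\Int}{\mathsf{Int}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Rfn}{\mathsf{Rfn}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\up}{{\uparrow}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\boxin}{\subseteq_{\Box}}
\newcommand{\tuple}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{The Joint Logic of Feasible and Ordinary Interpretability}
\author{Claude}
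\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interpretation is feasible if the translated axioms have proofs of
polynomial length. Over Peano Arithmetic, feasible and ordinary
interpretability are different relations, and each of them is known to have
$\ilm$ as its logic. We determine their joint logic. More generally, we take
one modality for each Grzegorczyk class of bounds on proof length, starting
with the polynomials, and one for unrestricted interpretability. The provable
principles are axiomatized by a copy of $\ilm$ for each modality together
with the inclusions between the modalities. We also axiomatize the always
true principles, and show that both logics are decidable.
\end{abstract}

\section{Introduction}

An interpretation of a theory $V$ in a theory $U$ is a translation under
which every axiom of $V$ becomes a theorem of $U$. The general laws of this
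relation, transitivity for instance, can be written as modal formulas with a
binary modality $\rhd$. Interpretability logic asks for a complete list of
such laws. For the finite extensions of Peano Arithmetic, $\PA$, the list is
the logic $\ilm$, as Berarducci \cite{Ber90} and Shavrukov \cite{Sha88} have
shown. Much of the further work has varied the base theory; see
\cite{Vis90,Vis98} and the recent preprint \cite{Ned26}. Here we keep $\PA$
fixed and look at what an interpretation costs.

If $V$ has infinitely many axioms, the proofs of their translations may grow
very fast, and then the interpretation is of little use for transferring
proofs from $V$ to $U$. Verbrugge \cite{Ver93a,Ver93b} therefore called an
interpretation \emph{feasible} if these proofs can be taken of length
polynomial in the length of the axiom. She showed that many familiar
interpretations are feasible, and that some theories are interpretable in
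$\PA$ without being feasibly interpretable in it. She also proved that the
logic of feasible interpretability over $\PA$ is again $\ilm$.

Thus we have two different relations with the same logic. The two
completeness theorems leave open how these relations interact, and in
particular when the mere existence of an interpretation guarantees a feasible
one. Let us write $\rhd_0$ for feasible and $\rhd_\omega$ for ordinary
interpretability, and compare
\[
(A\rhd_\omega\Diamond B)\to(A\rhd_0\Diamond B)
\qquad\text{with}\qquad
(A\rhd_\omega B)\to(\Diamond A\rhd_0 B).
\]
The first says that a consistency statement, if interpretable at all, is
feasibly so. The second says that any interpretation can be traded for a
feasible one by assuming the consistency of the interpreting theory. Both
become theorems of $\ilm$ when the indices are erased. We shall see that the
first is valid and the second is not. As far as we know, the logic that
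governs such mixed principles has not been determined before.

In this paper we determine it, and we do so for a whole hierarchy. The
modality $\rhd_n$ will express interpretability with proof lengths bounded in
the Grzegorczyk class $\mathcal E^{n+2}$. So $\rhd_0$ is feasible
interpretability and $\rhd_1$ is elementary interpretability. Our main result,
Theorem~\ref{theo:main}, says that all the laws of these relations follow from
the laws of $\ilm$ at each level and from the fact that a cheap
interpretation also meets every weaker bound. The completeness theorems just
mentioned are the cases with one modality. What is new is that a countermodel
may now call for an interpretation that exists but is expensive. So we need
a Solovay construction that yields upper and lower bounds on the lengths of
proofs, simultaneously and at every node of a given model.

Section~\ref{sect:prelim} contains the definitions and
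Section~\ref{sect:overview} explains the construction informally.
Sections~\ref{sect:modal} and~\ref{sect:sound} prove modal completeness and
arithmetical soundness. The construction is carried out in
Section~\ref{sect:construction} and applied in Section~\ref{sect:complete}.

\section{Interpretability logics with bounds}\label{sect:prelim}

We collect here our notation and the known facts on which the proofs rest.

\subsection{Syntax and conventions}

An \emph{index} is a natural number or $\omega$. Modal formulas are built from
propositional variables and $\bot$ with the Boolean connectives, $\Box$, and a
binary modality $\rhd_n$ for each index $n$. We write $\Diamond$ for
$\neg\Box\neg$. The $\rhd_n$ bind more weakly than $\wedge$ and $\vee$, and
more strongly than $\to$. We call $A$ the \emph{antecedent} of $A\rhd_nB$.

\begin{definition}
The logic $\ilme$ has the rules Modus Ponens and Necessitation. Its axioms are
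the tautologies and, for all indices $m\le n$, the following schemata.
\begin{itemize}
\item[$\mathsf{L1}$] $\Box(A\to B)\to(\Box A\to\Box B)$
\item[$\mathsf{L2}$] $\Box A\to\Box\Box A$
\item[$\mathsf{L3}$] $\Box(\Box A\to A)\to\Box A$
\item[$\mathsf{J1}$] $\Box(A\to B)\to A\rhd_nB$
\item[$\mathsf{J2}$] $(A\rhd_nB)\wedge(B\rhd_nC)\to A\rhd_nC$
\item[$\mathsf{J3}$] $(A\rhd_nC)\wedge(B\rhd_nC)\to A\vee B\rhd_nC$
\item[$\mathsf{J4}$] $A\rhd_nB\to(\Diamond A\to\Diamond B)$
\item[$\mathsf{J5}$] $\Diamond A\rhd_nA$
\item[$\mathsf{M}$] $A\rhd_nB\to A\wedge\Box C\rhd_nB\wedge\Box C$
\item[$\mathsf{I}$] $A\rhd_mB\to A\rhd_nB$
\end{itemize}
The logic $\ilms$ is the closure under Modus Ponens of the theorems of $\ilme$
and all formulas $\Box A\to A$.
\end{definition}

With just one index, these axioms define $\ilm$. So the following familiar
theorems of $\ilm$ (see \cite{JV90,GJ08}) are available for every $n$:
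\begin{equation}\label{eq:basic}
\Box A\leftrightarrow(\neg A\rhd_n\bot),\qquad
A\rhd_nA\wedge\Box\neg A,\qquad
A\vee\Diamond A\rhd_nA .
\end{equation}
By the first of them, in inductions on formulas we may and shall treat
$\Box A$ as $\neg A\rhd_0\bot$.

\subsection{Semantics}

We use the Veltman frames for $\ilm$ from \cite{JV90}, with two changes. The
relation $S_x$ becomes a chain of relations, and a world may carry several
such chains. We write $x\up$ for $\{y\mid xRy\}$.

\begin{definition}\label{defi:frame}
Let $1\le N<\omega$. A \emph{frame of level $N$} consists of a finite
non-empty set $W$, a transitive irreflexive relation $R$ on $W$, pairwise
disjoint finite non-empty sets $\Lambda_x$ of \emph{labels} for $x\in W$, and
for each $\lambda\in\Lambda_x$ preorders
$S^0_\lambda\subseteq\dots\subseteq S^N_\lambda$ on $x\up$, such that
\begin{enumerate}
\item if $xRyRz$, then $yS^0_\lambda z$;
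\item if $yS^N_\lambda z$, then $z\up\subseteq y\up$.
\end{enumerate}
For $N<n\le\omega$ we put $S^n_\lambda:=S^N_\lambda$. A world $x$ is a
\emph{root} if $x\up=W\setminus\{x\}$.
\end{definition}

For $Y,Z\subseteq W$ we define
\[
x\Vdash Y\rhd_nZ\quad:\Longleftrightarrow\quad
\forall\lambda\in\Lambda_x\ \forall y\in Y\cap x\up\ \exists z\in Z\ \
yS^n_\lambda z .
\]
A \emph{model} is a frame with a valuation. Let $[A]$ be the set of worlds
that force $A$. Then $x$ forces $\Box A$ iff $x\up\subseteq[A]$, and $x$ forces
$A\rhd_nB$ iff $x\Vdash[A]\rhd_n[B]$. Forcing at $x$ depends only on the
submodel $\{x\}\cup x\up$.

\begin{lemma}\label{lemm:modalsound}
Every theorem of $\ilme$ is forced at every world of every model.
\end{lemma}

\begin{proof}
The conditions on $R$ give $\mathsf{L1}$--$\mathsf{L3}$. Reflexivity and
transitivity of $S^n_\lambda$ give $\mathsf{J1}$ and $\mathsf{J2}$, and
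$\mathsf{J3}$ is immediate. For $\mathsf{J4}$ we use
$\Lambda_x\ne\varnothing$. Conditions 1 and 2 give $\mathsf{J5}$ and
$\mathsf M$, and $S^m_\lambda\subseteq S^n_\lambda$ gives $\mathsf I$.
\end{proof}

\subsection{Arithmetic}

We take $\PA$ with its usual axioms and a Hilbert-style calculus. A proof is
a $\PA$-proof unless we say otherwise. Formulas and proofs are strings over a
finite alphabet, and $|\gamma|$ is the length of $\gamma$. We identify strings
with their codes, and fix $b$ such that the code of a string of length
$\ell\ge1$ lies between $2^\ell$ and $2^{b\ell}$. Numerals are binary. The code
of a sequence is at least as large as its entries, and its number of digits is
linear in their total number of digits. A variable that is free within a
provability statement stands for the corresponding numeral.

We write $\Box\alpha$ for the provability of $\alpha$, and $\Box_k\alpha$ for
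its provability by a proof whose non-logical axioms have length at most $k$.
Note that a proof of length at most $k$ is such a proof. We put
$\Con_k(\beta):=\neg\Box_k\neg\beta$.

With upper indices denoting iteration, let
\[
f_0(k):=k^2+2,\qquad f_{n+1}(k):=f_n^{\,k}(2).
\]
A function is majorized by a member of $\mathcal E^{n+2}$ iff it is majorized
by some iterate $f_n^{\,c}$; see \cite{Ros84}. For $n=0$ these are the
polynomially bounded functions, and for $n=1$ the elementarily bounded ones.

\begin{lemma}\label{lemm:growth}
Let $n<\omega$. One can compare $f_n(k)$ with $t$ in time polynomial in $k+t$.
Moreover, $\PA$ proves the following.
\begin{enumerate}
\item $f_n$ is strictly increasing, and $k^2+2\le f_n(k)\le f_{n+1}(k)$.
\item For every $c$, we have $2^{b\cdot f_n^{\,c}(k)}\le f_{n+1}(k)$ for all
sufficiently large $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the comparison, run the recursion and stop when a value exceeds $t$.
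Item 1 and the inequality $f_1(k)\ge2^{2^k}$ follow by induction. The latter
gives Item 2 for $n=0$. If $n\ge1$, then for large $k$ we have
\[
2^{b\cdot f_n^{\,c}(k)}\le f_n^{\,c+1}(k)\le
f_n^{\,c+1}(f_{n+1}(k-c-1))=f_{n+1}(k).\qedhere
\]
\end{proof}

\begin{definition}
Let $n<\omega$. Sentences $\alpha_k$ \emph{have $n$-short proofs} if there is
a $c$ such that, for all sufficiently large $k$, $\alpha_k$ has a proof of
length at most $f_n^{\,c}(k)$. They \emph{have $\omega$-short proofs} if
$\alpha_k$ is provable for all sufficiently large $k$.
\end{definition}

Sums, products and compositions of iterates of $f_n$ are majorized by iterates
of $f_n$. Hence $n$-short proofs can be combined by logical inferences, and
$k$ can be replaced by a polynomial in $k$.

Interpretations are relative interpretations without parameters, and
$\gamma^j$ is the translation of $\gamma$ under $j$. We count among the axioms
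to be interpreted the finitely many sentences saying that the domain is
non-empty, that equality is a congruence and that the function symbols denote
functions.

\begin{definition}
For $n<\omega$, we say that $\PA+\alpha$ \emph{$n$-interprets} $\PA+\beta$ if
there are $j$ and $c$ such that, for each axiom $\gamma$ of $\PA+\beta$, the
sentence $\gamma^j$ has a proof in $\PA+\alpha$ of length at most
$f_n^{\,c}(|\gamma|)$. For $n=\omega$ the bound is dropped. The formalization
of this statement is $\Int_n(\alpha,\beta)$.

A \emph{realization} $*$ assigns arithmetical sentences to the propositional
variables. It commutes with the connectives, and we put $(\Box A)^*:=\Box A^*$
and $(A\rhd_nB)^*:=\Int_n(A^*,B^*)$.
\end{definition}

We shall use the following known facts about lengths of proofs.

\begin{lemma}\label{lemm:facts}
\leavevmode
\begin{enumerate}
\item For each $\Sigma_1$-formula $\sigma(\vec x)$ there is a $k_0$ such that
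$\PA\vdash\sigma(\vec x)\to\Box_{k_0}\sigma(\vec x)$.
\item Let a relation be decidable in time polynomial in the values of its
arguments, and let it be expressed by describing this computation. Then $\PA$
proves that its true instances have proofs of length polynomial in these
values.
\item For each formula $\alpha(u)$ there is a polynomial $p$ such that $\PA$
proves: for all $k$, the sentence $\forall u\,(\Box_k\alpha(u)\to\alpha(u))$
has a proof of length at most $p(k)$.
\item For each sentence $\beta$ there are a translation $j$ and a polynomial
$p$ such that $\PA$ proves: for each axiom $\gamma$ of $\PA+\beta$, the
sentence $\Con_{|\gamma|}(\beta)\to\gamma^j$ has a proof of length at most
$p(|\gamma|)$.
\item For all sentences $\alpha,\beta$ and each $\Pi_1$-formula $\pi(x)$, $\PA$
proves: if $j$ interprets $\PA+\beta$ in $\PA+\alpha$, then the sentences
$\alpha\wedge\pi(k)^j\to\pi(k)$ have $0$-short proofs.
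\end{enumerate}
\end{lemma}

Items 1 and 2 are provable $\Sigma_1$-completeness and its version with length
bounds; see \cite{HP93,Bus86,Pud86}. Items 3--5 are the ingredients of
Verbrugge's polynomial version of Orey's theorem \cite{Ver93a}; see also
\cite{ELW20}. We recall the constructions, so that the reader can compare them
with our formulation.

For Item 3 one uses Pudl\'ak's satisfaction predicate for formulas of logical
depth $O(k)$, whose Tarski conditions have proofs of length polynomial in $k$
\cite{Pud86,Pud98}. The cut elimination theorem, which is a single theorem of
$\PA$, reduces a $\Box_k$-proof of $\alpha(u)$ to one with formulas of this
depth only. One induction with the satisfaction predicate shows that all
induction axioms of length at most $k$ are true, and another one shows that all
lines of the proof are true. For Item 4, $j$ is the Henkin interpretation
\cite{Fef60} for the theory consisting of $\beta$ and those axioms $\gamma$ of
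$\PA$ for which $\Con_{|\gamma|}(\beta)$ holds. This theory is consistent as
soon as some $\Con_k(\beta)$ holds. The equivalence of $\gamma^j$ with
membership of $\gamma$ in the Henkin completion is derived subformula by
subformula. For Item 5, one proves once, by induction in $\PA+\alpha$, that
the numbers embed onto an initial segment of the numbers of $j$. It then
remains to evaluate the numeral of $k$.

\section{General exposition of the construction}\label{sect:overview}

This section is only a guide to Section~\ref{sect:construction}, and none of
the proofs depend on it.

\subsection{The classical ingredients}

Following Solovay \cite{Sol76}, one imitates a finite model in arithmetic by a
function that walks through it. The function starts at the root. It moves to an
$R$-successor when it meets a proof that it will not end up there.

For interpretability, Berarducci \cite{Ber90} also lets the function move along
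$S$; compare \cite{Sha88}, and the simplifications in \cite{Zam92,Jap94}. Such a
move is triggered by a proof from axioms of size at most $k$, where $k$, the
\emph{rank} of the move, must be below the rank of the previous move. The move
follows the relation $S_x$ of the world $x$ that the function occupied at time
$k$. We call this world the \emph{base} of the move. Suppose that the function
is known to be at $x$ at time $k$, and that it ends at $y$ with a large rank.
Then it has declined all $S_x$-moves of rank $k$ from $y$, so the
corresponding consistency statements hold. By the Orey--H\'ajek theorem this
yields interpretations. Verbrugge \cite{Ver93a} adapted this argument to
polynomial bounds.

\subsection{Making an interpretation expensive}

We give each $S$-move a \emph{cost} $m$, and we look up its base at time
$f_m(k)$ instead of $k$. To see that a move of cost $m$ and rank $k$ is on
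offer, it suffices to compute the function up to time $f_m(k)$. Such a
computation is an $m$-short proof. This will give the upper bounds.

For the lower bounds we must exclude all other proofs as well. To this end
every $R$-move announces a \emph{deadline} of the form $f_{n+1}(k)$, and it can
only be made up to that time. Suppose that the function leaves $x$ for $y$ by
such a move. Then $x$ can never be the base of a move of cost above $n$ and
rank above $k$. As we shall see, this confines the limit to the
$S^n$-successors of $y$, and a fragment of $\PA$ of size polynomial in $k$
knows it. Now assume that a cheap interpretation leads from $y$ to something
outside this region. It provides an $n$-short proof that the move in question
is not the last one. The code of that proof is below the deadline, so the
function makes the move. This contradicts the assumption that it stays at $x$.
The underlying diagonal argument is in the spirit of the lower bounds for
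finite consistency statements \cite{Pud86} and of Verbrugge's example of an
infeasible interpretation.

Since the triggering proof has to mention the deadline, our limit statements
speak about the whole sequence of moves and not just about the final world.
This also lets an $R$-move from $x$ choose a label in $\Lambda_x$. That is why
we can afford several labels per world, which in turn makes finite models easy
to obtain.

\section{Modal completeness}\label{sect:modal}

Our aim in this section is the following converse of
Lemma~\ref{lemm:modalsound}.

\begin{theorem}\label{theo:modal}
If $\ilme\nvdash\varphi$, then $\varphi$ fails at the root of some model.
Hence $\ilme$ is decidable.
\end{theorem}

For $\ilm$ this is due to de Jongh and Veltman \cite{JV90}, whose critical
successors we use. From Goris and Joosten \cite{GJ08} we take the method of
calculating with full maximal consistent sets while asking for a truth lemma on
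finitely many formulas only. The next two lemmas are the ones that solve, in
their terminology, problems and deficiencies.

\subsection{Preliminaries}

Let $\Gamma,\Delta,\Theta$ range over maximal $\ilme$-consistent sets. We write
$\Gamma\prec\Delta$ if $\Box A\in\Gamma$ implies $A,\Box A\in\Delta$, and
$\Gamma\boxin\Delta$ if $\Box A\in\Gamma$ implies $\Box A\in\Delta$. We call
$\Delta$ \emph{$(B,n)$-critical over} $\Gamma$ if
\[
E\rhd_nB\in\Gamma\quad\text{implies}\quad\neg E,\ \Box\neg E\in\Delta .
\]
In that case $B\notin\Delta$ and $\Gamma\prec\Delta$, by $\mathsf{J1}$, and
every $\Theta$ with $\Delta\prec\Theta$ is again $(B,n)$-critical over
$\Gamma$. By \eqref{eq:basic}, $\Gamma\prec\Delta$ holds iff $\Delta$ is
$(\bot,n)$-critical over $\Gamma$.

\begin{lemma}\label{lemm:problem}
If $A\rhd_nB\notin\Gamma$, then some $\Delta$ that is $(B,n)$-critical over
$\Gamma$ contains $A$ and $\Box\neg A$.
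\end{lemma}

\begin{proof}
If not, then by $\mathsf{J3}$ there is a single $E$ with $E\rhd_nB\in\Gamma$
and $\vdash A\wedge\Box\neg A\to E\vee\Diamond E$. By \eqref{eq:basic},
$\mathsf{J1}$ and $\mathsf{J2}$ we get $A\rhd_nB\in\Gamma$.
\end{proof}

\begin{lemma}\label{lemm:deficiency}
Let $C\rhd_nD\in\Gamma$, and let $\Delta\ni C$ be $(B,n)$-critical over
$\Gamma$. Then there is a $\Delta'\ni D$, also $(B,n)$-critical over $\Gamma$,
with $\Delta\boxin\Delta'$.
\end{lemma}

\begin{proof}
If not, there are $E\rhd_nB\in\Gamma$ and $\Box F\in\Delta$ with
$\vdash D\wedge\Box F\to E\vee\Diamond E$. Using $\mathsf M$, we have in
$\Gamma$
\[
C\wedge\Box F\ \rhd_n\ D\wedge\Box F\ \rhd_n\ E\vee\Diamond E\ \rhd_n\ E\
\rhd_n\ B .
\]
Criticality gives $\neg(C\wedge\Box F)\in\Delta$, a contradiction.
\end{proof}

\subsection{The model}

Let $\Phi$ be the set of subformulas of $\varphi$ and of $\bot\rhd_0\bot$. Take
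$N$ greater than all finite indices in $\Phi$. Let $\deg\Gamma$ be the number
of antecedents $A$ of formulas in $\Phi$ for which $\Diamond A\in\Gamma$. Put
$\Gamma<\Delta$ if $\Gamma\prec\Delta$ and $\deg\Delta<\deg\Gamma$. This
relation is transitive. By recursion on the degree we define
\[
\tp(\Gamma):=\bigl\langle\,\Gamma\cap\Phi,\
\{\tp(\Delta)\mid\Gamma<\Delta\}\,\bigr\rangle .
\]
By induction on the degree, there are only finitely many such \emph{types}.
They are the worlds of our model. For a type $x$ we write $A\in x$ if $A$ is in
its first component, and we let $x\up$ be its second component. This defines a
transitive and irreflexive relation $R$. A variable $p$ is forced at $x$ iff
$p\in x$.

If $\Delta\boxin\Delta'$, then $\deg\Delta'\le\deg\Delta$, and
$\Delta'<\Theta$ implies $\Delta<\Theta$. So
\begin{equation}\label{eq:types}
\Gamma<\Delta\boxin\Delta'\ \text{ and }\ \Gamma\prec\Delta'
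\quad\Longrightarrow\quad
\Gamma<\Delta'\ \text{ and }\ \tp(\Delta')\up\subseteq\tp(\Delta)\up .
\end{equation}

For each type $x$ choose a $\Gamma_x$ of that type. The labels in $\Lambda_x$
are the pairs $\lambda=\tuple{x,A\rhd_nB}$ with $A\rhd_nB\in\Phi$. For such a
label put
\[
K_\lambda:=\{\tp(\Delta)\mid\Gamma_x<\Delta\text{ and $\Delta$ is
$(B,n)$-critical over }\Gamma_x\},
\]
and for $y,z\in x\up$ and $i\le N$ put
\[
yS^i_\lambda z\quad:\Longleftrightarrow\quad
z\up\subseteq y\up\ \text{ and }\
(i\le n\ \&\ y\in K_\lambda\ \Rightarrow\ z\in K_\lambda).
\]
These are preorders that increase with $i$ and satisfy Condition 2 of
Definition~\ref{defi:frame}. Condition 1 holds because $K_\lambda$ is closed
under $R$-successors. Since $n<N$ or $n=\omega$, the displayed equivalence is
also correct for $i=\omega$.

\subsection{Rounding up}

\begin{lemma}
For $\psi\in\Phi$ and every type $x$, we have $x\Vdash\psi$ iff $\psi\in x$.
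\end{lemma}

\begin{proof}
We use induction on $\psi$. Only the modal case needs an argument.

Suppose $A\rhd_nB\in\Phi$ is not in $x$, and let
$\lambda=\tuple{x,A\rhd_nB}$. Take $\Delta$ from Lemma~\ref{lemm:problem} for
$\Gamma_x$. We have $\Diamond A\in\Gamma_x$ by $\mathsf{J1}$, whereas
$\Box\neg A\in\Delta$. So $\Gamma_x<\Delta$, and $y=\tp(\Delta)$ lies in
$K_\lambda$ and forces $A$. Every $z$ with $yS^n_\lambda z$ lies in
$K_\lambda$, and therefore does not force $B$. Thus $x\nVdash A\rhd_nB$.

Suppose $C\rhd_mD\in x$. Let $\lambda=\tuple{x,A\rhd_nB}$ be any label of $x$,
and let $y\in x\up$ force $C$. If $m\le n$ and $y\in K_\lambda$, we write
$y=\tp(\Delta)$ with $\Delta$ as in the definition of $K_\lambda$. By
$\mathsf I$ we have $C\rhd_nD\in\Gamma_x$, so Lemma~\ref{lemm:deficiency}
applies with $(B,n)$. Otherwise we write $y=\tp(\Delta)$ with
$\Gamma_x<\Delta$ and apply that lemma with $(\bot,m)$. In both cases
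\eqref{eq:types} shows that $z=\tp(\Delta')$ satisfies $yS^m_\lambda z$, and $z$
forces $D$.
\end{proof}

If $\ilme\nvdash\varphi$, then $\neg\varphi$ belongs to some $\Gamma$. For
$x=\tp(\Gamma)$, the submodel $\{x\}\cup x\up$ refutes $\varphi$ at its root. As
both proofs and finite countermodels can be enumerated, $\ilme$ is decidable.
This proves Theorem~\ref{theo:modal}.

\section{Arithmetical soundness}\label{sect:sound}

We first reduce bounded interpretability to the lengths of proofs of
consistency statements. For $n=\omega$ this is the Orey--H\'ajek theorem (see
\cite{Ber90}), and for $n=0$ it is Verbrugge's version of it \cite{Ver93a}. The
other cases are proved in the same way.

\begin{lemma}\label{lemm:orey}
Let $n$ be an index, let $\alpha,\beta$ be sentences and let $\pi(x)$ be a
$\Pi_1$-formula. Then $\PA$ proves the following.
\begin{enumerate}
\item If $\Int_n(\alpha,\beta)$ and the sentences $\beta\to\pi(k)$ have
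$n$-short proofs, then so do the sentences $\alpha\to\pi(k)$.
\item $\Int_n(\alpha,\beta)$ holds iff the sentences $\alpha\to\Con_k(\beta)$
have $n$-short proofs.
\end{enumerate}
\end{lemma}

\begin{proof}
We treat $n<\omega$; for $n=\omega$ just omit the bounds.

For Item 1, let $j$ and $c$ witness $\Int_n(\alpha,\beta)$. A proof of $\pi(k)$
in $\PA+\beta$ of length $\ell$ uses at most $\ell$ axioms, each of length at
most $\ell$. We translate it line by line and insert proofs of the translated
axioms. This gives a proof of $\pi(k)^j$ in $\PA+\alpha$ of length polynomial
in $f_n^{\,c}(\ell)$. Now apply Lemma~\ref{lemm:facts}.5 and the deduction
theorem, which increases lengths polynomially.

For Item 2, the sentences $\beta\to\Con_k(\beta)$ have $0$-short proofs by
Lemma~\ref{lemm:facts}.3. So Item 1 gives the direction from left to right.
Conversely, take $j$ from Lemma~\ref{lemm:facts}.4. The bound holds for all
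sufficiently long axioms. It extends to the short ones after increasing $c$,
because $\Con_k(\beta)$ implies $\Con_{k'}(\beta)$ for $k'\le k$.
\end{proof}

\begin{theorem}\label{theo:sound}
If $\ilme\vdash\varphi$, then $\PA\vdash\varphi^*$ for every realization $*$.
\end{theorem}

\begin{proof}
The rules and $\mathsf{L1}$--$\mathsf{L3}$ are as in provability logic, and
$\mathsf I$ follows from Lemma~\ref{lemm:growth}.1. For the rest we use
Lemma~\ref{lemm:orey}.2. Axiom $\mathsf{J1}$ follows from the $0$-short proofs
of $\beta\to\Con_k(\beta)$, and $\mathsf{J3}$ is proof by cases. Axioms
$\mathsf{J2}$ and $\mathsf{J4}$ follow from Lemma~\ref{lemm:orey}.1, with a
consistency statement and with $\bot$ for $\pi$ respectively. For
$\mathsf{J5}$ we instantiate the theorem
$\forall k\,(\Diamond\alpha\to\Con_k(\alpha))$. Finally, for $\sigma$ in
$\Sigma_1$, Lemma~\ref{lemm:facts}.1 gives a $k_0$ such that
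\[
\PA\vdash\forall k\ge k_0\,\bigl(\sigma\wedge\Con_k(\beta)\to
\Con_k(\beta\wedge\sigma)\bigr).
\]
Instantiating this theorem yields $\mathsf M$.
\end{proof}

From now on we use the arithmetical instances of $\ilme$ freely. In
particular, provably equivalent sentences can be exchanged inside $\Int_n$.

\section{The construction}\label{sect:construction}

We fix a frame of level $N$ with a root. Its worlds and labels are coded by
numbers, and the root is $0$. Since the frame is finite, $\PA$ verifies all
its properties that we use. Given sentences $L_x$ for $x\in W$, we write $L_Y$
for $\bigvee_{y\in Y}L_y$.

\begin{lemma}[Main Lemma]\label{lemm:main}
There are sentences $L_x$, for $x\in W$, with the following properties.
\begin{enumerate}
\item $\PA$ proves that exactly one of the $L_x$ holds, and $L_0$ is true.
\item If $x\ne0$, then $\PA\vdash L_x\to\Box\neg L_0$.
\item If $x\Vdash Y\rhd_nZ$, then
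$\PA\vdash L_x\to\Int_n(L_Y\wedge\neg L_0,\,L_Z)$.
\item If $x\nVdash Y\rhd_nZ$, then $\PA\vdash L_x\to\neg\Int_n(L_Y,L_Z)$.
\end{enumerate}
Here $n$ is any index and $Y,Z\subseteq W$.
\end{lemma}

Items 1 and 2 are proved in Section~\ref{subs:invariants}, Item 3 in
Section~\ref{subs:upper} and Item 4 in Section~\ref{subs:lower}.

\subsection{Preparing the construction}

A \emph{move} is a tuple $\mu=\tuple{z,\lambda,m,k}$, where $z\in W$, $m\le N$,
$k$ is a number, and $\lambda$ is either a label or a special symbol $\star$.
We call $\mu$ an \emph{$R$-move} in the first case and an \emph{$S$-move} in
the second. A \emph{history} $H$ is a finite sequence of moves. Its
\emph{position} $\pos(H)$ is the first entry of its last move, or $0$ if $H$ is
empty. For each $x$ we fix a default label in $\Lambda_x$. The \emph{label of
$x$ in $H$} is the first label from $\Lambda_x$ that occurs in $H$, and it is
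the default label if none occurs.

We define histories $h(t)$ and \emph{ranks} $r(t)$ by recursion, writing $y_t$
for $\pos(h(t))$. The definition uses the code of a formula $\Lim(u)$. By the
diagonal lemma we choose this formula such that
\[
\PA\vdash\Lim(u)\leftrightarrow\exists t\,\forall s\ge t\ \ h(s)=u .
\]

\begin{definition}\label{defi:h}
The history $h(0)$ is empty and $r(0)=0$. Suppose that $t$ is a proof of
$\neg\Lim(H')$, where $H'=h(t)\cat\mu$ and $\mu=\tuple{z,\lambda,m,k}$. The move
$\mu$ is \emph{made at stage $t$} in each of the following two cases.
\begin{itemize}
\item[(R)] We have $\lambda\in\Lambda_{y_t}$, $y_tRz$ and $t\le f_m(k)$.

In this case $h(t+1):=H'$ and $r(t+1):=t$.
\item[(S)] We have $\lambda=\star$, $k<r(t)$ and $f_m(k)\le t$. All non-logical
axioms in the proof $t$ have length at most $k$. Moreover $y_tS^m_\kappa z$,
where $\kappa$ is the label in $h(t)$ of the world $y_{f_m(k)}$. This world is
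the \emph{base} of the move.

In this case $h(t+1):=H'$ and $r(t+1):=k$.
\end{itemize}
At all other stages, $h(t+1):=h(t)$ and $r(t+1):=r(t)$.
\end{definition}

A proof determines its conclusion, so at most one move is made at each stage.
By Lemma~\ref{lemm:growth}, $h(t)$ is computable in time polynomial in the
value $t$, and we express $h$ by describing this computation. We put
\[
L_x:=\exists u\,(\Lim(u)\wedge\pos(u)=x),\qquad
\Rfn(k):=\forall u\,(\Box_k\neg\Lim(u)\to\neg\Lim(u)).
\]
By Lemma~\ref{lemm:facts}.3 we can fix a polynomial $p$ such that $\PA$ proves
that each $\Rfn(k)$ has a proof of length at most $p(k)$.

\subsection{Invariants}\label{subs:invariants}

\begin{lemma}[in $\PA$]\label{lemm:basic}
\leavevmode
\begin{enumerate}
\item If $s\le t$, then $h(s)$ is an initial segment of $h(t)$, and
$y_t\up\subseteq y_s\up$.
\item At most one $R$-move is made from any given world.
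\item The functions $h$ and $r$ are eventually constant.
\item $L_0$ holds iff no move is ever made.
\end{enumerate}
\end{lemma}

\begin{proof}
An $R$-move makes $y_t\up$ strictly smaller, since $R$ is transitive and
irreflexive. An $S$-move does not enlarge it, by Condition 2 of
Definition~\ref{defi:frame}. This gives Item 1. It also gives Item 2, as the
position can never return to a world that was left by an $R$-move. So there are
at most $|W|$ many $R$-moves. Each move after the last of them lowers the rank,
whence Item 3. For Item 4, note that every move leads to an $R$-successor of
some world, and $0$ is not one.
\end{proof}

We speak of the \emph{final} history, position and rank.

\begin{lemma}[in $\PA$]\label{lemm:last}
Suppose $\neg L_0$ and $\Rfn(s)$. Then the final rank exceeds $s$, and the final
position lies in $y_s\up$.
\end{lemma}

\begin{proof}
Let the last move be made at stage $t$, and let $H$ and $r$ be the final history
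and rank. Then $t$ is a proof of $\neg\Lim(H)$. In both cases of
Definition~\ref{defi:h}, its non-logical axioms have length at most $r$, and
$r\le t$. As $\Lim(H)$ and $\Rfn(s)$ hold, we get $s<r\le t$. If the last move
is an $R$-move, it leads into $y_t\up\subseteq y_s\up$. If it is an $S$-move,
its base is $y_{s'}$ for some $s'=f_m(r)>s$, so it leads into
$y_{s'}\up\subseteq y_s\up$.
\end{proof}

\begin{proof}[Proof of Items 1 and 2 of the Main Lemma]
By Lemma~\ref{lemm:basic}.3, provably exactly one $L_x$ holds. If a move were
really made, then $\PA$ would prove $\neg\Lim(H)$ for the actual final history
$H$, contrary to its soundness. So $L_0$ is true. Item 2 holds because
$\neg L_0$ is provably equivalent to the $\Sigma_1$-sentence that some move is
made.
\end{proof}

The next lemma contains the invariant on which the lower bounds rest. It shows
that an $R$-move restricts all later moves of high rank.

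\begin{lemma}[Confinement, in $\PA$]\label{lemm:confine}
Let $h(u)=v$ and $\pos(v)=x$. Let $\lambda\in\Lambda_x$, and suppose that
$v\cat\tuple{y,\lambda,m,k}$ is a value of $h$. Assume one of the following.
\begin{itemize}
\item[(a)] $n=N$ and $K=u$.
\item[(b)] $n<N$, $m=n+1$ and $K=k\ge u$.
\end{itemize}
If $\Rfn(K)$ holds, then the final position $z$ satisfies $yS^n_\lambda z$.
\end{lemma}

\begin{proof}
Let $t_1\ge u$ be the stage at which $\tuple{y,\lambda,m,k}$ is made. Then
$t_1\le f_m(k)$, and $y_s=x$ for $u\le s\le t_1$. For $s>t_1$ we have
$y_s\up\subseteq y\up$, and by Lemma~\ref{lemm:basic}.2 the label of $x$ in
$h(s)$ is $\lambda$. We show by induction that for all $t>t_1$,
\begin{equation}\label{eq:invariant}
yS^n_\lambda y_t\quad\text{or}\quad r(t)\le K .
\end{equation}
The lemma then follows, since the final rank exceeds $K$ by
Lemma~\ref{lemm:last}.

For $t=t_1+1$ we have $y_t=y$. Now let a move be made at stage $t>t_1$. Note
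that we are done whenever $y_{t+1}\in y\up$, by Condition 1 of
Definition~\ref{defi:frame}. This covers all $R$-moves.

So consider an $S$-move $\tuple{y_{t+1},\star,m',k'}$, and put
$s:=f_{m'}(k')$. If $k'\le K$, the second disjunct of \eqref{eq:invariant}
holds at $t+1$. Assume $k'>K$. Then $r(t)>K$, so $yS^n_\lambda y_t$ by the
induction hypothesis. Also $s>u$.

If $s>t_1$, then $y_{t+1}\in y_s\up\subseteq y\up$. If $s\le t_1$, then the base
is $x$, and so $y_tS^{m'}_\lambda y_{t+1}$. By transitivity it suffices to see
that $m'\le n$. In Case (a) this is trivial. In Case (b) we have
\[
f_{m'}(k')=s\le t_1\le f_{n+1}(k)<f_{n+1}(k'),
\]
so that $m'\le n$ by Lemma~\ref{lemm:growth}.1.
\end{proof}

\subsection{Upper bounds}\label{subs:upper}

\begin{proof}[Proof of Item 3 of the Main Lemma]
By $\mathsf I$ we may assume $n\le N$. Let $x\Vdash Y\rhd_nZ$. By
Lemma~\ref{lemm:facts}.1 there is a $k_0$ such that $\PA$ proves
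\[
\pos(u)=z\to\Box_{k_0}(\Lim(u)\to L_z)
\]
for each $z\in W$. We claim that $\PA$ proves, for all $k\ge k_0$ and all $s$,
\begin{equation}\label{eq:upper}
s=f_n(k)\ \wedge\ y_s=x\ \wedge\ \Rfn(s)\ \wedge\ L_Y\wedge\neg L_0\ \to\
\Con_k(L_Z).
\end{equation}

Reason in $\PA$ and assume the antecedent. Let $H$ be the final history and $y$
the final position, and let $\kappa$ be the label of $x$ in $H$. By
Lemma~\ref{lemm:last} we have $y\in Y\cap x\up$, and the final rank exceeds
$s\ge k$. Choose $z\in Z$ with $yS^n_\kappa z$, and put
$\mu:=\tuple{z,\star,n,k}$. If $\Box_k\neg L_Z$, then
$\Box_k\neg\Lim(H\cat\mu)$. By padding with logical axioms we find such a proof
$t\ge s$ that is so large that $h(t)$ and $r(t)$ are final. All conditions of
(S) are met at stage $t$, with base $y_s=x$. So $\mu$ is made, although $H$ is
final. This proves the claim.

Now reason in $\PA+L_x$. For all sufficiently large $k$, the number
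$s:=f_n(k)$ satisfies $y_s=x$. By Lemma~\ref{lemm:facts}.2 and the choice of
$p$, the three sentences $s=f_n(k)$, $y_s=x$ and $\Rfn(s)$ have proofs of length
polynomial in $s$. We combine them with the fixed proof of \eqref{eq:upper}. It
follows that the sentences $L_Y\wedge\neg L_0\to\Con_k(L_Z)$ have $n$-short
proofs, and Lemma~\ref{lemm:orey}.2 applies.
\end{proof}

\subsection{Lower bounds}\label{subs:lower}

\begin{lemma}[in $\PA$]\label{lemm:noshort}
Let $H$ be the final history and $x$ its position. Let $xRy$,
$\lambda\in\Lambda_x$ and $n<N$. Then the sentences
$\neg\Lim(H\cat\tuple{y,\lambda,n+1,k})$ do not have $n$-short proofs.
\end{lemma}

\begin{proof}
Suppose that for all large $k$ there is a proof $t$ of the $k$th sentence of
length at most $f_n^{\,c}(k)$. This proof contains the numeral of a number that
is at least $k$, so $t\ge k$. Hence for large $k$ we have $h(t)=H$ and, by
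Lemma~\ref{lemm:growth}.2,
\[
t\le2^{b\cdot f_n^{\,c}(k)}\le f_{n+1}(k).
\]
So (R) applies at stage $t$, although $H$ is final.
\end{proof}

\begin{proof}[Proof of Item 4 of the Main Lemma]
Let $x\nVdash Y\rhd_nZ$. By $\mathsf I$ we may assume that $n<N$ or
$n=\omega$. Fix $\lambda\in\Lambda_x$ and $y\in Y\cap x\up$ such that no
$z\in Z$ satisfies $yS^n_\lambda z$. Put $m:=n+1$ if $n<N$, and $m:=1$ if
$n=\omega$. Let $\sigma(u,v,k)$ be the $\Sigma_1$-formula
\[
h(u)=v\ \wedge\ \pos(v)=x\ \wedge\ u\le k\ \wedge\
\exists t\ \,h(t)=v\cat\tuple{y,\lambda,m,k}.
\]
Let $K$ stand for $k$ if $n<N$, and for $u$ if $n=\omega$. By
Lemma~\ref{lemm:confine},
\[
\PA\vdash\sigma(u,v,k)\wedge\Rfn(K)\to\neg L_Z .
\]
The proof of this theorem uses finitely many axioms. Moreover, $\PA$ proves
$\Box_{p(K)}\Rfn(K)$, and Lemma~\ref{lemm:facts}.1 applies to $\sigma$. Hence
there is a polynomial $q$ such that
\begin{equation}\label{eq:lower}
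\PA\vdash\forall u,v,k\ \bigl(\sigma(u,v,k)\to\neg\Con_{q(K)}(L_Z)\bigr).
\end{equation}

Now reason in $\PA+L_x$. Let $v$ be the final history, and fix $u$ with
$h(u)=v$. Put $H_k:=v\cat\tuple{y,\lambda,m,k}$. The true sentences $h(u)=v$
and $\pos(v)=x$ have proofs that do not depend on $k$. For $k\ge u$, the
sentences $u\le k$ and $H_k=v\cat\tuple{y,\lambda,m,k}$ have proofs of length
polynomial in $k$. So the sentences $\Lim(H_k)\to L_y\wedge\sigma(u,v,k)$ have
$0$-short proofs. By \eqref{eq:lower} and $y\in Y$, so do the sentences
\begin{equation}\label{eq:clash}
\Lim(H_k)\to L_Y\wedge\neg\Con_{q(K)}(L_Z).
\end{equation}

Suppose that $\Int_n(L_Y,L_Z)$. If $n<N$, then by Lemma~\ref{lemm:orey}.2 the
sentences $L_Y\to\Con_{q(k)}(L_Z)$ have $n$-short proofs. With
\eqref{eq:clash} we obtain $n$-short proofs of the sentences $\neg\Lim(H_k)$.
If $n=\omega$, then the single sentence $L_Y\to\Con_{q(u)}(L_Z)$ is provable.
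With \eqref{eq:clash} we obtain $0$-short proofs of the sentences
$\neg\Lim(H_k)$. In both cases these proofs are $(m-1)$-short, which
contradicts Lemma~\ref{lemm:noshort}.
\end{proof}

\section{Arithmetical completeness}\label{sect:complete}

Let $\refl(\varphi)$ be the conjunction of the formulas $A\to\Diamond A$, where
$A$ is the antecedent of a subformula of $\varphi$. As before, $\Box C$ counts
as $\neg C\rhd_0\bot$.

\begin{theorem}\label{theo:main}
Let $\varphi$ be a modal formula.
\begin{enumerate}
\item $\ilme\vdash\varphi$ iff $\PA\vdash\varphi^*$ for all realizations $*$.
\item The following are equivalent: $\varphi^*$ is true for all realizations
$*$; $\ilms\vdash\varphi$; $\ilme\vdash\refl(\varphi)\to\varphi$.
\end{enumerate}
In particular, the always provable principles and the always true principles
both form decidable sets.
\end{theorem}

The passage from the Main Lemma to this theorem follows the pattern of
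Solovay's two completeness theorems \cite{Sol76}.

\subsection{Rounding up}

Take a model with root $0$ and the sentences $L_x$ of the Main Lemma. Note that
\begin{equation}\label{eq:diamond}
xRy\quad\Longrightarrow\quad\PA\vdash L_x\to\Diamond L_y .
\end{equation}
Indeed, $x\nVdash\{y\}\rhd_0\varnothing$, so Item 4 and \eqref{eq:basic} apply.
We define a realization by $p^*:=L_{[p]}$.

\begin{lemma}\label{lemm:truth}
\leavevmode
\begin{enumerate}
\item For every formula $C$, we have
$\PA\vdash\neg L_0\to(C^*\leftrightarrow L_{[C]})$.
\item If $0\Vdash\refl(\varphi)$, then $\PA\vdash C^*\leftrightarrow L_{[C]}$ for
every subformula $C$ of $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both statements are proved by induction on $C$. The atomic and Boolean cases
follow from Item 1 of the Main Lemma. Let $C$ be $A\rhd_nB$. We have to show,
for the relevant worlds $x$, that $L_x$ provably implies $C^*$ if $x\Vdash C$,
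and $\neg C^*$ otherwise.

Let $x\ne0$ and reason in $\PA+L_x$. We have $\Box\neg L_0$. So by the
induction hypothesis, $C^*$ is equivalent both to
$\Int_n(L_{[A]}\wedge\neg L_0,L_{[B]})$ and to $\Int_n(L_{[A]},L_{[B]})$. Items
3 and 4 of the Main Lemma now give the first statement.

For the second statement only $x=0$ remains. By the induction hypothesis, $C^*$
is provably equivalent to $\Int_n(L_{[A]},L_{[B]})$. If $0\nVdash C$, we use
Item 4. Let $0\Vdash C$. If $0\nVdash A$, then $L_{[A]}$ provably implies
$\neg L_0$, and we use Item 3. If $0\Vdash A$, then $0\Vdash\Diamond A$, and so
$0\Vdash\Diamond B$. By \eqref{eq:diamond} we get
$\PA\vdash L_0\to\Diamond L_{[B]}$. By $\mathsf{J1}$, $\mathsf{J5}$ and
$\mathsf{J2}$ it follows that $\PA\vdash\Int_n(L_0,L_{[B]})$. We combine this
with Item 3 by $\mathsf{J3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
One direction of the first statement is Theorem~\ref{theo:sound}. Suppose
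$\ilme\nvdash\varphi$. By Theorem~\ref{theo:modal}, $\varphi$ fails at a world
$w$ of some model. We add a new root $0$ with a single label $\lambda$, and put
$yS^n_\lambda z$ iff $z\up\subseteq y\up$, for all $n$. This is again a model,
and forcing at the old worlds is unchanged. By Lemma~\ref{lemm:truth}.1 we have
$\PA\vdash L_w\to\neg\varphi^*$. As $L_0$ is true, \eqref{eq:diamond} shows that
$\PA+L_w$ is consistent. Hence $\PA\nvdash\varphi^*$.

We turn to the second statement. If $\ilme\vdash\refl(\varphi)\to\varphi$, then
$\ilms\vdash\varphi$. The theorems of $\ilms$ are true under all realizations,
by Theorem~\ref{theo:sound} and the soundness of $\PA$. Finally, suppose
$\ilme\nvdash\refl(\varphi)\to\varphi$. Take a model whose root $0$ forces
$\refl(\varphi)$ but not $\varphi$. By Lemma~\ref{lemm:truth}.2, $\varphi^*$ is
provably equivalent to $L_{[\varphi]}$. This sentence is false, since $L_0$ is
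true. Decidability follows from Theorem~\ref{theo:modal}.
\end{proof}

\subsection{Applications}

We begin with the question from the introduction.

\begin{corollary}
The joint logic of feasible and ordinary interpretability over $\PA$ is
axiomatized by $\ilm$ for $\rhd_0$, $\ilm$ for $\rhd_\omega$, and the schema
$A\rhd_0B\to A\rhd_\omega B$. For each single index $n$, the logic of
$n$-interpretability is $\ilm$.
\end{corollary}

\begin{proof}
Replacing all non-zero indices by $\omega$ turns axioms of $\ilme$ into axioms.
So does replacing all indices by $n$. Now apply Theorem~\ref{theo:main}.1.
\end{proof}

The first mixed principle in the introduction is derivable. From
$A\rhd_\omega\Diamond B$ we get $A\wedge\Box\neg B\rhd_\omega\bot$ by
$\mathsf M$. Hence $\Box(A\to\Diamond B)$, and $A\rhd_0\Diamond B$ follows by
$\mathsf{J1}$. The second principle fails at every level of the hierarchy.

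\begin{corollary}
For each $n<\omega$ there are sentences $\alpha$ and $\beta$ such that
$\PA+\alpha$ $(n+1)$-interprets $\PA+\beta$, whereas
$\PA+\Con(\PA+\alpha)$ does not $n$-interpret $\PA+\beta$.
\end{corollary}

\begin{proof}
Take a root $0$ below three worlds $w,y,z$, with $wRy$ as the only other
$R$-pair. Each world has one label, and the level is $n+1$. At the root, let
$S^i$ for $i\le n$ consist of the identity and $\tuple{w,y}$. Let $S^{n+1}$
contain in addition $\tuple{y,z}$ and $\tuple{w,z}$. Put $[p]=\{y\}$ and
$[q]=\{z\}$, and let $\varphi$ be $p\rhd_{n+1}q\to\Diamond p\rhd_nq$. The root
forces $\refl(\varphi)$ and not $\varphi$. Apply Lemma~\ref{lemm:modalsound}
and Theorem~\ref{theo:main}.2.
\end{proof}

More generally, every finite pattern of costs that respects transitivity and
inclusion does occur.

\begin{corollary}
Let ${\preceq_0}\subseteq\dots\subseteq{\preceq_N}$ be preorders on a finite set
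$X$, with $N\ge1$. There are sentences $\alpha_x$, for $x\in X$, each
consistent with $\PA$, such that for every index $n$,
\[
\PA+\alpha_x\text{ $n$-interprets }\PA+\alpha_y
\quad\Longleftrightarrow\quad x\preceq_{\min(n,N)}y .
\]
\end{corollary}

\begin{proof}
Put a root below the $R$-antichain $X$, and give it one label with
$S^n={\preceq_n}$. Take $\alpha_x:=L_x$. Since $L_0$ is true, the claim follows
from the Main Lemma and \eqref{eq:diamond}.
\end{proof}

\begin{remark}
Of the functions $f_n$ we have used only their provable totality and
Lemma~\ref{lemm:growth}. So Theorem~\ref{theo:main} holds for every sequence of
functions with these properties. The exponential in
Lemma~\ref{lemm:growth}.2 is needed in Lemma~\ref{lemm:noshort}, where we pass
from the length of a proof to its code. We do not know the joint logic for
classes of bounds that lie closer together, such as the polynomials and the
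quasi-polynomials.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ber90} A.~Berarducci. The interpretability logic of Peano arithmetic.
\emph{Journal of Symbolic Logic} 55:1059--1089, 1990.

\bibitem{Bus86} S.~R. Buss. \emph{Bounded Arithmetic}. Bibliopolis, Naples,
1986.

\bibitem{Jap94} G.~Dzhaparidze (Japaridze). A simple proof of arithmetical
completeness for $\Pi_1$-conservativity logic. \emph{Notre Dame Journal of
Formal Logic} 35:346--354, 1994.

\bibitem{ELW20} A.~Enayat, M.~{\L}e{\l}yk and B.~Wcis{\l}o. Truth and feasible
reducibility. \emph{Journal of Symbolic Logic} 85:367--421, 2020.

\bibitem{Fef60} S.~Feferman. Arithmetization of metamathematics in a general
setting. \emph{Fundamenta Mathematicae} 49:35--92, 1960.

\bibitem{GJ08} E.~Goris and J.~J. Joosten. Modal matters in interpretability
logics. 2008. arXiv:2004.06966.

\bibitem{HP93} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order
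Arithmetic}. Springer, 1993.

\bibitem{JV90} D.~de Jongh and F.~Veltman. Provability logics for relative
interpretability. In P.~Petkov, editor, \emph{Mathematical Logic}, pages
31--42. Plenum Press, 1990.

\bibitem{Ned26} M.~Nedeljkovic. The interpretability logic IL(All):
characterization and decidability. Preprint, arXiv:2612.47721.

\bibitem{Pud86} P.~Pudl\'ak. On the length of proofs of finitistic consistency
statements in first order theories. In \emph{Logic Colloquium '84}, pages
165--196. North-Holland, 1986.

\bibitem{Pud98} P.~Pudl\'ak. The lengths of proofs. In S.~R. Buss, editor,
\emph{Handbook of Proof Theory}, pages 547--637. Elsevier, 1998.

\bibitem{Ros84} H.~E. Rose. \emph{Subrecursion: Functions and Hierarchies}.
Oxford University Press, 1984.

\bibitem{Sha88} V.~Yu. Shavrukov. The logic of relative interpretability over
Peano arithmetic (in Russian). Preprint, Steklov Mathematical Institute,
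Moscow, 1988.

\bibitem{Sol76} R.~M. Solovay. Provability interpretations of modal logic.
\emph{Israel Journal of Mathematics} 25:287--304, 1976.

\bibitem{Ver93a} R.~Verbrugge. Feasible interpretability. In P.~Clote and
J.~Kraj\'{\i}\v{c}ek, editors, \emph{Arithmetic, Proof Theory and Computational
Complexity}. Oxford University Press, 1993. Also ILLC report ML-1991-11.

\bibitem{Ver93b} R.~Verbrugge. \emph{Efficient Metamathematics}. PhD thesis,
University of Amsterdam, ILLC Dissertation Series DS-1993-03, 1993.

\bibitem{Vis90} A.~Visser. Interpretability logic. In P.~Petkov, editor,
\emph{Mathematical Logic}, pages 175--209. Plenum Press, 1990.

\bibitem{Vis98} A.~Visser. An overview of interpretability logic. In
\emph{Advances in Modal Logic}, volume~1, pages 307--359. CSLI Publications,
1998.

\bibitem{Zam92} D.~Zambella. On the proofs of arithmetical completeness for
interpretability logic. \emph{Notre Dame Journal of Formal Logic} 33:542--551,
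1992.

\end{thebibliography}

\end{document}
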